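\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title[Weak approximation by bounded maps via folding]
{Weak approximation by bounded Sobolev maps: a proof by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet, Ponce and Van Schaftingen have proved that, for
\(p \in \{2, \dotsc, m\}\), bounded maps are weakly sequentially dense in
\(W^{1,p}(B^m; N^n)\) exactly when the complete manifold \(N^n\) has the
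trimming property of dimension \(p\). We give a short self-contained proof of
both implications. Folding a single map back and forth along concentric spheres
reduces the necessity to the fundamental theorem of calculus.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let \(N^n\) be a smooth submanifold of \(\R^\nu\), without boundary and closed
as a subset; up to isometry, this covers all complete Riemannian
manifolds~\cite{Muller}. We write \(W^{1,p}(B^m; N^n)\) for the set of
\(W^{1,p}\) maps from the unit ball \(B^m\) to \(\R^\nu\) whose values lie
almost everywhere in \(N^n\).

For compact \(N^n\), smooth maps are strongly dense in this set when
\(p \ge m\)~\cite{SchoenUhlenbeck}, and for \(p < m\) the only obstruction is
the homotopy group \(\pi_{\lfloor p \rfloor}(N^n)\)~\cite{Bethuel, HangLinII}.
A noncompact target raises a preliminary question. Since truncation does not
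respect the constraint, it is unclear whether Sobolev maps can even be
approximated by bounded ones. Bousquet, Ponce and Van
Schaftingen~\cite{BPVS2017} showed that they can when \(p\) is not an integer.
For integer exponents there are
counterexamples~\cite{HajlaszSchikorra, BPVS2017}, which led these authors to
the following condition and criterion.

\begin{definition}
\label{defTrimming}
The \emph{trimming property of dimension \(p\)} holds for \(N^n\) if, for some
\(C > 0\), the following is true: whenever the trace \(f\) of a map
\(u \in W^{1,p}(B^p; N^n)\) belongs to \(C^\infty(\partial B^p; N^n)\), one can
find \(v \in C^\infty(\overline{B^p}; N^n)\) with \(v = f\) on
\(\partial B^p\) and
\[
  \int_{B^p} \abs{Dv}^p \le C \int_{B^p} \abs{Du}^p .
\]
\end{definition}

\begin{theorem}[\cite{BPVS2017}]
\label{thmStrong}
When \(p \in \{1, \dotsc, m\}\), the strong density of bounded maps in
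\(W^{1,p}(B^m; N^n)\) is equivalent to the trimming property of dimension
\(p\).
\end{theorem}

One may ask for less. A sequence \((u_\ell)_{\ell \in \N}\) converges
\emph{weakly} to \(u\) if it converges to \(u\) in measure and
\((Du_\ell)_{\ell \in \N}\) is bounded in \(L^p\). By the Poincar\'e inequality
and Rellich's theorem, it then converges in \(L^p\). The same authors found that
this weaker notion leads to the same condition on the target.

\begin{theorem}[\cite{BPVS2018}]
\label{thmMain}
Let \(p \in \{2, \dotsc, m\}\). The trimming property of dimension \(p\) holds
for \(N^n\) if and only if each map in \(W^{1,p}(B^m; N^n)\) is the weak limit
of a sequence in \((W^{1,p} \cap L^\infty)(B^m; N^n)\).
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thmMain}.
(In \cite{BPVS2018} the manifold is connected; this plays no role below.)

In \cite{BPVS2018}, the sufficiency of the trimming property is deduced from
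Theorem~\ref{thmStrong}, whose proof combines good and bad cubes, adaptive
smoothing and the opening technique of Brezis and Li~\cite{BrezisLi}. The
necessity starts from a reduction to maps of small
energy~\cite[Lemma~6.4]{BPVS2017}. Each map of a degenerating sequence is then
paired with its reflection, opened, and joined to a common base point, and copies
of the resulting maps are packed into disjoint balls. Monteil and Van
Schaftingen~\cite{MonteilVanSchaftingen} turned the opening and packing into a
general uniform boundedness principle, which for \(p = m\) again gives estimates
for small energies only.

We need no reduction to small energies, no opening, no base point and no strong
approximation theorem. We work with one map \(u \in W^{1,p}(B^p; N^n)\) of
arbitrary energy, viewed as a path \(t \mapsto u_t\) of maps on the sphere.
Running back and forth along this path produces new Sobolev maps. If they are all
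weakly approximable, then the infimum \(F(t)\) of the energies of bounded
homotopies from a fixed slice to \(u_t\) is absolutely continuous in \(t\). A
linear interpolation bounds \(F'\), and the trimming inequality follows by
integration. The converse takes a single cubical grid. Only textbook facts about
Sobolev spaces are used.

Several ingredients have earlier sources. The back-and-forth argument is modeled
on the classical fact that a function \(F\) is Lipschitz if \(F \circ \phi\) has
bounded variation whenever \(\phi\) does; see Josephy~\cite{Josephy}, and
compare Fichtenholz's theorem on absolutely continuous functions. Repeating a bad
piece many times is also the mechanism of \cite[Theorem~9.6]{HangLinIII} and
of~\cite{BPVS2018}. In the latter paper one also finds the reflection across a
sphere, and the interpolation on a well-chosen sphere that we use in
Lemmas~\ref{lemInterpolation} and~\ref{lemFolding}. Homogeneous extension from
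a generic skeleton is a standard tool~\cite{White, Bethuel, HangLinII}. It is
combined with trimming on the bad cubes in \cite{BPVS2017}; we observe that,
for weak convergence, all cubes may be treated as bad.

\section{Proof of the main result}

Throughout, \(p \ge 2\) is an integer. The \emph{energy} \(E(w)\) of a map \(w\)
is the integral of \(\abs{Dw}^p\) over its domain, and \(E(w; Q)\) is the energy
of its restriction to \(Q\). We fix an open set \(O \supset N^n\) on which the
nearest point projection \(\pi : O \to N^n\) is smooth and \(D\pi\) has operator
norm at most \(2\). We set
\[
  S = \partial B^p \qquad \text{and} \qquad X = W^{1,p}(S; N^n).
\]
Since \(p > \dim S\), the elements of \(X\) are continuous, and weak convergence
in \(X\) implies uniform convergence.

A \emph{homotopy} from \(f \in X\) to \(g \in X\) is a map
\(H \in W^{1,p}((a, b) \times S; N^n)\) with traces \(f\) at \(a\) and \(g\) at
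\(b\); its \emph{duration} \(b - a\) is arbitrary. For instance, the
\emph{stationary} homotopy \(H(t, y) = f(y)\) of duration \(h\) is bounded and
has energy \(h E(f)\). We define
\[
  \delta(f, g) = \inf \bigl\{ E(H) :
  H \text{ is a bounded homotopy from \(f\) to \(g\)} \bigr\}
  \in [0, \infty].
\]
Homotopies can be reversed and concatenated, so \(\delta\) is symmetric and
satisfies the triangle inequality. Also \(\delta(f, f) = 0\).

The conformal change of variables \((t, y) \mapsto e^t y\) identifies homotopies
with maps on annuli and preserves the energy. We can therefore \emph{attach} a
homotopy \(H\) from \(f\) to \(g\) around an extension
\(v \in W^{1,p}(B^p; N^n)\) of \(f\). After a dilation, this gives an extension
of \(g\) to \(B^p\) of energy \(E(v) + E(H)\), which is bounded if \(v\) and
\(H\) are.

Our only estimate on \(\delta\) comes from linear interpolation.

\begin{lemma}
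\label{lemInterpolation}
If \((f_k)_{k \in \N}\) converges weakly to \(f\) in \(X\), then for all
sufficiently large \(k\) we have, for every \(h > 0\),
\[
  \delta(f, f_k)
  \le 6^p \Bigl( h E(f) + h E(f_k) + h^{1-p} \int_S \abs{f_k - f}^p \Bigr).
\]
In particular, \(\delta(f, f_k) \to 0\).
\end{lemma}

\begin{proof}
By uniform convergence, for large \(k\) all the segments \([f(y), f_k(y)]\) lie
in a compact subset of \(O\). Then
\[
  H(t, y) = \pi\bigl( (1 - t/h) f(y) + (t/h) f_k(y) \bigr),
  \qquad 0 < t < h,
\]
is a bounded homotopy with
\(\abs{DH} \le 2(\abs{Df} + \abs{Df_k} + \abs{f_k - f}/h)\), which gives the
estimate. For the last assertion, let \(k \to \infty\) and then \(h \to 0\).
\end{proof}

We next remove the smoothness requirements from Definition~\ref{defTrimming}.
This is a routine variant of \cite[Proposition~6.1]{BPVS2017}, based on the
mollification argument of \cite{SchoenUhlenbeck}.

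\begin{lemma}
\label{lemTrimming}
The trimming property of dimension \(p\) is equivalent to:
\begin{itemize}
\item[(T)] there exists \(C > 0\) such that, for every
\(u \in W^{1,p}(B^p; N^n)\) whose trace \(f\) belongs to \(X\), some bounded
\(v \in W^{1,p}(B^p; N^n)\) has trace \(f\) and satisfies \(E(v) \le C E(u)\).
\end{itemize}
\end{lemma}

\begin{proof}
Both properties are trivial for constant \(u\). In either of them it thus
suffices to reach the bound \(C E(u) + \eta\) for every \(\eta > 0\), since one
can then take \(\eta = E(u)\).

Assume the trimming property, and let \(u\) and \(f\) be as in (T). Mollifying
\(f\) and composing with \(\pi\), we get smooth maps \(f_k\) converging weakly
to \(f\) in \(X\). By Lemma~\ref{lemInterpolation}, for large \(k\) there are
bounded homotopies \(H_k\) from \(f\) to \(f_k\) with \(E(H_k) \to 0\). Attach
\(H_k\) to \(u\), apply the trimming property, and attach the reverse of
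\(H_k\). The result is a bounded extension of \(f\) of energy at most
\(C E(u) + (C + 1) E(H_k)\).

Conversely, let \(f\) be smooth and let \(v\) be given by (T). Attaching a short
stationary homotopy, we may assume at an arbitrarily small cost that
\(v(x) = f(x/\abs{x})\) for \(r \le \abs{x} \le 1\), with \(r < 1\). Take
\(\chi \in C_c^\infty(B^p)\) equal to \(1\) on \(B^p_{(1+r)/2}\) and standard
mollifiers \(\rho_\varepsilon\). For small \(\varepsilon\), the maps
\(v_\varepsilon = v + \chi (\rho_\varepsilon * v - v)\) are smooth on
\(\overline{B^p}\), equal \(f\) on \(S\), and converge to \(v\) in \(W^{1,p}\).
Let \(K \subset N^n\) be a compact set containing the values of \(v\). On
\(\{\chi \ne 1\}\) we have \(v_\varepsilon \to v\) uniformly, while on
\(\{\chi = 1\}\) the Poincar\'e inequality gives
\[
  \dist(v_\varepsilon(x), K)^p \le C' E\bigl(v; B^p_\varepsilon(x)\bigr).
\]
Hence \(\dist(v_\varepsilon, K) \to 0\) uniformly, and
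\(\pi \circ v_\varepsilon\) is a smooth extension of \(f\) of energy at most
\(2^p E(v) + o(1)\).
\end{proof}

We now regard a map \(u \in W^{1,p}(B^p; N^n)\) as a path. For \(t \le 0\), the
\emph{slice} \(u_t\) is the trace on \(S\) of \(y \mapsto u(e^t y)\), and we set
\[
  A(t) = E(u; B^p_{e^t}), \qquad
  \theta(t) = t + A(t), \qquad
  G = \{ t \le 0 : u_t \in X \}.
\]
The function \(A\) is nondecreasing and absolutely continuous, and \(G\) has
full measure in \((-\infty, 0]\). For \(s < t\) in \(G\), the map \(u\) itself
provides a possibly unbounded homotopy from \(u_s\) to \(u_t\), of duration
\(t - s\) and energy \(A(t) - A(s)\). By Fubini's theorem and H\"older's
inequality, for all \(s < t \le 0\),
\begin{align}
  \int_s^t E(u_\sigma) \dif\sigma &\le A(t) - A(s), \label{eqTangential}\\
  (t - s)^{1-p} \int_S \abs{u_t - u_s}^p &\le A(t) - A(s). \label{eqRadial}
\end{align}

The hypothesis of weak approximability will enter only through the next lemma,
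in the following form:
\begin{itemize}
\item[(W)] every map in \(W^{1,p}(B^p; N^n)\) is the weak limit of a sequence in
\((W^{1,p} \cap L^\infty)(B^p; N^n)\).
\end{itemize}

\begin{lemma}
\label{lemFolding}
Assume \textup{(W)} and let \(u \in W^{1,p}(B^p; N^n)\). For every sequence
\((t_k)_{k \in \N}\) in \(G\),
\[
  \sum_{k \in \N} \abs{\theta(t_{k+1}) - \theta(t_k)} < \infty
  \quad \Longrightarrow \quad
  \sum_{k \in \N} \delta(u_{t_k}, u_{t_{k+1}}) < \infty .
\]
\end{lemma}

\begin{proof}
Choose \(h_k > 0\) with \(\sum_k h_k (1 + E(u_{t_k})) < \infty\). Let \(\phi\)
be the continuous function that equals the identity on \((-\infty, t_0]\), rests
at \(t_0\) during an interval \(I_0\) of length \(h_0\), moves to \(t_1\) at
unit speed, rests at \(t_1\) during an interval \(I_1\) of length \(h_1\), and
so on. Since \(\sum_k \abs{t_{k+1} - t_k} < \infty\), it is defined on
\((-\infty, \tau)\) for some finite \(\tau\).

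We define the \emph{folded map} \(U\) on \(B^p_{e^\tau}\) by
\(U_t = u_{\phi(t)}\). It is a Sobolev map on every smaller concentric ball,
where only finitely many homotopies have been attached, and
\[
  E(U) = A(t_0) + \sum_{k \in \N} h_k E(u_{t_k})
  + \sum_{k \in \N} \abs{A(t_{k+1}) - A(t_k)} < \infty .
\]
By the Poincar\'e inequality, \(U \in W^{1,p}(B^p_{e^\tau}; N^n)\). By (W) and
scaling, there are bounded Sobolev maps \(U^\ell\) with values in \(N^n\) such
that \(U^\ell \to U\) in \(L^p\) and \(M = \sup_\ell E(U^\ell) < \infty\).

By Fubini's theorem and Chebyshev's inequality, \(U^\ell\) has a slice
\(f_{k,\ell} \in X\), taken at some time in \(I_k\), such that
\[
  E(f_{k,\ell}) \le \frac{3M}{h_k}
  \quad \text{and} \quad
  \int_S \abs{f_{k,\ell} - u_{t_k}}^p
  \le \frac{3}{h_k} \int_{I_k} \int_S \abs{U^\ell_t - U_t}^p \dif y \dif t .
\]
For each \(k\), Lemma~\ref{lemInterpolation} thus gives
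\(\delta(u_{t_k}, f_{k,\ell}) \to 0\) as \(\ell \to \infty\). Between two
consecutive chosen slices, \(U^\ell\) is a bounded homotopy, whence
\(\sum_k \delta(f_{k,\ell}, f_{k+1,\ell}) \le M\). By the triangle inequality,
for every \(q \in \N\),
\[
  \sum_{k < q} \delta(u_{t_k}, u_{t_{k+1}})
  \le M + 2 \sum_{k \le q} \delta(u_{t_k}, f_{k,\ell}).
\]
It remains to let \(\ell \to \infty\) and then \(q \to \infty\).
\end{proof}

An argument in one real variable turns this into a Lipschitz estimate.

\begin{lemma}
\label{lemLipschitz}
Assume \textup{(W)}, and let \(u \in W^{1,p}(B^p; N^n)\) and \(T < 0\). There
exists \(L > 0\), depending on \(u\) and \(T\), such that
\[
  \delta(u_s, u_t) \le L \abs{\theta(t) - \theta(s)}
  \qquad \text{for all } s, t \in G \cap [T, 0].
\]
\end{lemma}

\begin{proof}
Otherwise, for each \(j \in \N\) there are \(a_j < b_j\) in \(G \cap [T, 0]\)
with
\[
  \delta(u_{a_j}, u_{b_j}) > 2^j \varepsilon_j,
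  \qquad \text{where } \varepsilon_j = \theta(b_j) - \theta(a_j) > 0 .
\]
If we subdivide \([a_j, b_j]\) by finitely many points of \(G\), then by the
triangle inequality one of the subintervals has the same property. We may thus
assume that \(\varepsilon_j \le 2^{-j}\), and choose an integer \(n_j\) with
\(2^{-j} \le n_j \varepsilon_j \le 2^{1-j}\).

Let \(J \subset \N\) be an infinite set along which \((a_j)\) is monotone. We
form a sequence \((t_k)_{k \in \N}\) by listing, for each \(j \in J\) in turn,
\(n_j\) round trips \(a_j, b_j, a_j, \dotsc, b_j, a_j\). Then
\[
  \sum_{k \in \N} \abs{\theta(t_{k+1}) - \theta(t_k)}
  \le \theta(0) - \theta(T) + \sum_{j \in J} 2 n_j \varepsilon_j < \infty,
\]
whereas each \(j \in J\) contributes at least \(2 n_j 2^j \varepsilon_j \ge 2\)
to \(\sum_k \delta(u_{t_k}, u_{t_{k+1}})\). This contradicts
Lemma~\ref{lemFolding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
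\emph{Necessity of the trimming property.} Assume that every map in
\(W^{1,p}(B^m; N^n)\) is a weak limit of bounded maps. Then (W) holds. Indeed,
if \(m > p\), a bi-Lipschitz change of variables transfers the assumption to the
convex set \(B^p \times B^{m-p}\). Given \(w \in W^{1,p}(B^p; N^n)\), take
bounded maps \(w_\ell\) converging weakly to \((x', x'') \mapsto w(x')\). By
Fubini's theorem and Chebyshev's inequality, suitable restrictions
\(w_\ell(\cdot, x''_\ell)\) converge weakly to \(w\).

We now prove (T). Let \(u \in W^{1,p}(B^p; N^n)\) have trace \(f = u_0 \in X\).
We claim that
\begin{equation}
\label{eqClaim}
  \delta(u_T, f) \le 3 \cdot 6^p \, E(u)
  \qquad \text{for every } T \in G \cap (-\infty, 0).
\end{equation}
Set \(F(t) = \delta(u_T, u_t)\) for \(t \in G \cap [T, 0]\). By
Lemma~\ref{lemLipschitz}, \(F\) is finite and
\[
  \abs{F(t) - F(s)} \le \delta(u_s, u_t) \le L \abs{\theta(t) - \theta(s)},
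\]
so \(F\) extends to an absolutely continuous function on \([T, 0]\). At almost
every \(t \in G \cap (T, 0)\), both \(F\) and \(A\) are differentiable and, by
\eqref{eqTangential}, \(E(u_t) \le A'(t)\). Fix such a point \(t\). By
\eqref{eqTangential} again, for large \(k\) there exists
\(t_k \in G \cap (t, t + 1/k)\) with
\[
  E(u_{t_k}) \le k \bigl( A(t + 1/k) - A(t) \bigr) = A'(t) + o(1).
\]
In view of \eqref{eqRadial}, the slices \(u_{t_k}\) converge weakly to \(u_t\).
Lemma~\ref{lemInterpolation} with \(h = t_k - t\) and \eqref{eqRadial} yield,
for large \(k\),
\[
  \frac{F(t_k) - F(t)}{t_k - t}
  \le \frac{\delta(u_t, u_{t_k})}{t_k - t}
  \le 6^p \Bigl( E(u_t) + E(u_{t_k}) + \frac{A(t_k) - A(t)}{t_k - t} \Bigr).
\]
Hence \(F'(t) \le 3 \cdot 6^p A'(t)\). Since \(F(T) = 0\), integration over
\([T, 0]\) gives \eqref{eqClaim}.

To conclude, we may assume that the origin is an \(L^p\) Lebesgue point of
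\(u\), with value \(z \in N^n\). Indeed, there is such a point
\(a \in B^p_{1/2}\), and composing \(u\) with the bi-Lipschitz map
\(x \mapsto x + (1 - \abs{x}) a\) preserves the trace and multiplies the energy
by at most a constant depending on \(p\). As \(T \to -\infty\), we then have
\[
  \int_{T-1}^{T} \Bigl( \int_S \abs{u_t - z}^p + E(u_t) \Bigr) \dif t
  \le e^{p(1 - T)} \int_{B^p_{e^T}} \abs{u - z}^p + A(T) \longrightarrow 0 .
\]
Thus a sequence of slices of \(u\) converges in \(X\) to the constant \(z\), and
Lemma~\ref{lemInterpolation} and \eqref{eqClaim} give
\(\delta(z, f) \le 3 \cdot 6^p E(u)\). Attaching a nearly optimal bounded
homotopy from \(z\) to \(f\) to the constant map \(z\), we obtain (T). The
trimming property follows from Lemma~\ref{lemTrimming}.

\medskip
\emph{Sufficiency of the trimming property.} By Lemma~\ref{lemTrimming}, a
bi-Lipschitz change of variables and scaling, (T) holds on all
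\(p\)-dimensional cubes with one constant. Let \(u \in W^{1,p}(B^m; N^n)\). We
extend \(u\) to \(B^m_2\) by inversion and fix Borel representatives of \(u\),
with values in \(N^n\), and of \(Du\). Take smooth maps
\(\varphi_i : \R^m \to \R^\nu\) converging to \(u\) in \(W^{1,p}(B^m_2)\) so
fast that
\[
  g = \abs{Du}^p
  + \sum_{i \in \N} \bigl( \abs{\varphi_i - u}^p + \abs{D\varphi_i - Du}^p \bigr)
\]
is integrable on \(B^m_2\).

For \(0 < h < 1/\sqrt{m}\) and \(a \in (0, h)^m\), consider the closed cubes of
the grid \(a + h\Z^m\) that meet \(B^m\), and let \(K^j \subset B^m_2\) be the
union of their \(j\)-dimensional faces. By Fubini's theorem, the average of
\(h^{m-j} \int_{K^j} g\) with respect to \(a\) is at most
\(\binom{m}{j} \int_{B^m_2} g\). We can therefore choose \(a\) such that
\[
  \sum_{j = p-1}^{m} h^{m-j} \int_{K^j} g \le 2^m \int_{B^m_2} g .
\]
Then \(\varphi_i \to u\) in \(W^{1,p}\) on every face of dimension at least
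\(p - 1\). Consequently, on each face \(Q\) of dimension \(j \ge p\), the map
\(u\) is in \(W^{1,p}\) and has trace
\(u|_{\partial Q} \in W^{1,p}(\partial Q; N^n)\). Moreover,
\(h^{m-j} E(u; K^j) \le C\). Here and below, \(C\) denotes various constants
independent of \(h\).

We construct a map \(v_h\) on \(K^m\). On \(K^{p-1}\), let \(v_h = u\). On each
\(p\)-dimensional face \(Q\), let \(v_h\) be a bounded extension given by (T),
so that \(E(v_h; Q) \le C E(u; Q)\). Successively for \(j = p+1, \dotsc, m\),
extend \(v_h\) to each \(j\)-dimensional face \(Q\) by making it constant on
the segments joining the center of \(Q\) to \(\partial Q\). Since \(j > p\),
this extension belongs to \(W^{1,p}(Q; N^n)\), and integration along these
segments gives
\[
  E(v_h; Q) \le C h \, E(v_h; \partial Q).
\]
The traces agree on common faces and there are finitely many faces, so
\(v_h \in (W^{1,p} \cap L^\infty)(B^m; N^n)\). As each face belongs to at most
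\(2^m\) cubes, we get by induction
\[
  h^{m-j} E(v_h; K^j) \le C \qquad \text{for } p \le j \le m .
\]

Finally, on each face \(Q\) of dimension \(j \ge p\) we have the Poincar\'e
inequality
\[
  \int_Q \abs{v_h - u}^p
  \le C \Bigl( h \int_{\partial Q} \abs{v_h - u}^p + h^p E(v_h - u; Q) \Bigr).
\]
The quantities \(d_j = h^{m-j} \int_{K^j} \abs{v_h - u}^p\) thus satisfy
\(d_j \le C (d_{j-1} + h^p)\). Since \(d_{p-1} = 0\), we have
\(d_m \le C h^p\). Together with \(E(v_h; B^m) \le C\), this shows that \(v_h\)
converges weakly to \(u\) as \(h \to 0\).
\end{proof}

\begin{remark}
The constant obtained in (T) in the first part of the proof depends only on
\(p\), and (W) was applied only to folded versions of the given map. Therefore,
if one map \(u\) violates (T) with this constant, then a map with no weak
approximation by bounded maps can be made from \(u\) alone, by moving the center
and folding. The infinitely many singularities that are placed in disjoint balls
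in \cite{BPVS2018} are replaced here by the repeated passages of \(\phi\)
through the same slices.
\end{remark}

\end{document}
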